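# Heights of line bundles on arithmetic surfaces via the Hilbert scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel attached a height to line bundles on an arithmetic surface. He showed that, in degree equal to the genus, it is equivalent to the theta height on the Jacobian. We give a short proof by identifying this height with the height defined by a hermitian line bundle on the Hilbert scheme of points of the surface.

## 1. Introduction

The purpose of this note is to give a simple proof of the main theorem of [Ja1]. Let $K$ be a number field and $S=\operatorname{Spec}\mathcal O_K$. Let $\pi:\mathcal C\to S$ be a regular scheme of dimension $2$, projective and flat over $S$, whose generic fiber $C$ is connected of genus $g$. We fix a point $x\in C(K)$, so that $C$ is geometrically connected. The section of $\pi$ extending $x$ is also called $x$. For a divisor $D$ on $C$ we write $\overline D$ for its closure in $\mathcal C$, taken with multiplicities.

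Each embedding $\sigma:K\hookrightarrow\mathbb C$ gives a Riemann surface $C_\sigma$. On $\coprod_\sigma C_\sigma$ we fix a Kähler form $\omega$, invariant under $F_\infty$ and of volume $1$ on every $C_\sigma$. We also fix a Green function $g_x$ for $x$.

Let $\mathcal L$ be a line bundle on $\mathcal C$, fiberwise of degree $g$. A hermitian metric on $\mathcal L$ induces the Quillen metric on $\lambda(\mathcal L)=\det R\pi_*\mathcal L$. An $F_\infty$-invariant metric is called *distinguished* if its Chern form is $g\omega$ and $\widehat{\deg}\,\lambda(\mathcal L)=0$.

**1.1. Fact.** *Distinguished metrics exist.*

**1.2. Definition** (Jahnel). The *height* of $\mathcal L$ is
$$h_{x,\omega}(\mathcal L)=\widehat{\deg}\;\pi_*\big[\hat c_1(\mathcal L,\|\cdot\|)\cdot(\overline x,g_x)\big],$$
where $\|\cdot\|$ is distinguished. Lemma 3.2 will show in passing that the choice of $\|\cdot\|$ does not matter.

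**1.3.** Put $J=\operatorname{Pic}^g_{C/K}$. Let $\Theta\subset J$ be the reduced divisor formed by the classes $L$ with $H^0(L(-x))\ne0$, and let $h_\Theta$ be a Weil height for $\Theta$. Heights are taken relative to $K$, that is, not divided by $[K:\mathbb Q]$. For a component $F$ of a closed fiber $\mathcal C_{\mathfrak p}$, we write $\mathcal L\cdot F$ for the degree of $\mathcal L|_F$ over $\mathcal O_K/\mathfrak p$.

**Theorem** ([Ja1, Theorem 1.4]). *Fix $H\in\mathbb N$. Let $\mathcal L$ range over the line bundles on $\mathcal C$ that are fiberwise of degree $g$ and satisfy $|\mathcal L\cdot F|<H$ for every irreducible component $F$ of every closed fiber. Then*
$$h_{x,\omega}(\mathcal L)=h_\Theta(\mathcal L_K)+O(1).$$

**1.4. Remark.** The proof in [Ja1] extends the Poincaré bundle over the Néron model of $J$ and blows that model up to get a model of the symmetric power $C^{(g)}$. For semistable $\mathcal C$ the height is then split into two summands, which are estimated separately. The general case follows by semistable reduction and by studying changes of the model and of the base field. (See also [Ja2]. Our comparisons refer to the text of [Ja1] only.)

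One can also approach the theorem through arithmetic Riemann–Roch [Fa], [De] and the formula of Faltings [Fa] and Hriljac [Hr]. That formula, however, is itself a comparison of intersection numbers with the theta height.

We use none of these tools. The surface $\mathcal C$ and the field $K$ are never changed, and $J$ needs no model. We write $\mathcal L=\mathcal B(-\overline D)$, with $D$ effective and $\mathcal B$ taken from a finite list. For fixed $\mathcal B$ the height is then *exactly*, up to an additive constant, the height of the point $\overline D$ of $\operatorname{Hilb}^g_{\mathcal C/S}$ with respect to one hermitian line bundle. On the generic fiber that bundle is a pullback of $\mathcal O(\Theta)$.

**1.5. Remark.** Several ideas come from earlier work. The exact sequence at $x$, the smooth family of metrics, Zariski's lemma and the two classical lemmata of Section 6 all occur in [Ja1, 3.4, 4.1, 8.3, 3.3, 2.5]. We prove them again in the form needed here. Defining Abel maps of singular curves by ideal sheaves is the method of Altman and Kleiman [AK]; see also [Es]. Heights of finite subschemes were studied by Randriambololona [Ra]. Recently Ye [Ye, §4.2] compared a determinant of cohomology, equipped with sup norms and $L^2$-norms, with the theta height. He spreads out over a model of $J$ and argues by compactness at the bad places. What we add is the combination of Propositions 2.1 and 4.2, after which no estimate at the bad places remains to be made.

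**1.6.** Besides basic facts on curves and fibered surfaces, we use the following general results.

**(A)** *The determinant of cohomology* [KM]. Let $T$ be a noetherian $S$-scheme, $p:\mathcal C_T\to T$ the projection, and $\mathcal F$ a coherent sheaf on $\mathcal C_T$, flat over $T$. Locally on $T$ there is a complex $E^0\to E^1$ of finite free modules that computes the cohomology of $\mathcal F$ after every base change. The lines $\det E^0\otimes(\det E^1)^{-1}$ glue to a line bundle $\lambda(\mathcal F)$ on $T$. It commutes with base change and is multiplicative in short exact sequences, compatibly with base change.

Suppose that $\chi(\mathcal F)=0$ on the fibers. Then $\lambda(\mathcal F\otimes p^*G)\cong\lambda(\mathcal F)$ for every line bundle $G$ on $T$, and the determinants of the maps $E^0\to E^1$ glue to a section of $\lambda(\mathcal F)^{-1}$.

**(B)** *The Quillen metric* [Qu], [BiGS]. For a hermitian line bundle $L$ on $C_\sigma$, the Quillen norm on $\lambda(L)$ is the $L^2$-norm times a factor depending only on the spectrum of the Laplacian. If $T$ is a smooth projective complex variety and $\mathcal M$ is a hermitian line bundle on $T\times C_\sigma$, these norms form a smooth metric on $\lambda(\mathcal M)$.

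**(C)** *The Hilbert scheme.* The closed subschemes of $\mathcal C_T$ that are finite and flat of degree $g$ over $T$ are classified by a projective $S$-scheme $\mathcal H=\operatorname{Hilb}^g_{\mathcal C/S}$ [Gr, Théorème 3.2]. Its generic fiber is the smooth variety $C^{(g)}$, over which the universal subscheme is a Cartier divisor [Mi, §3].

**(D)** *Weil's height machine* [HS, Theorem B.3.2]. On smooth projective varieties, and up to bounded functions, Weil heights depend only on the line bundle, are additive in it, and are compatible with pullback.

Finally, for an invertible $\mathcal O_K$-module $M$ with norms on the lines $M_\sigma$, recall that
$$\widehat{\deg}\,M=\log\#(M/\mathcal O_Ks)-\sum_\sigma\log\|s\|_\sigma\qquad(0\ne s\in M).$$

**1.7. Proof of Fact 1.1.** Let $L$ have degree $g$ on $C_\sigma$. By Hodge theory it has a metric with Chern form $g\omega$, unique up to a constant factor. Multiplying the metric by $t>0$ leaves the Laplacian unchanged and multiplies the $L^2$-norms on $H^0$ and $H^1$ by $t$. Hence
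$$\text{the Quillen norm on }\lambda(L)\text{ is multiplied by }t^{\chi(L)}=t.\tag{1}$$
Choose such metrics on all the $\mathcal L_\sigma$, and make them $F_\infty$-invariant by taking the geometric mean with their conjugates. By (1), a suitable common factor $t$ makes $\widehat{\deg}\,\lambda(\mathcal L)$ vanish. $\square$

## 2. From line bundles to effective divisors

This is the only section in which the bound $H$ is used.

**2.1. Proposition.** *There is a finite set $\mathfrak B$ of line bundles on $\mathcal C$, fiberwise of degree $2g$, such that every $\mathcal L$ in Theorem 1.3 has the form*
$$\mathcal L\cong\mathcal B(-\overline D),$$
*with $\mathcal B\in\mathfrak B$ and $D$ an effective divisor of degree $g$ on $C$.*

**Proof.** The bundle $\mathcal L_K^{-1}(2gx)$ has degree $g$, so by Riemann–Roch it is $\mathcal O_C(D)$ for an effective divisor $D$. Put $\mathcal B=\mathcal L(\overline D)$. Its generic fiber is $\mathcal O_C(2gx)$. We must show that only finitely many $\mathcal B$ occur, up to isomorphism.

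Since $\overline D$ is effective and horizontal, $0\le\overline D\cdot F\le g$ for every fiber component $F$. So $|\mathcal B\cdot F|<H+g$. On an irreducible fiber, $\mathcal B\cdot F$ is determined by the total degree $2g$, and only finitely many fibers are reducible. Thus the family of numbers $(\mathcal B\cdot F)_F$ takes finitely many values.

If $\mathcal B$ and $\mathcal B'$ give the same family, then $\mathcal B'=\mathcal B(V)$ for a vertical divisor $V$ with $V\cdot F=0$ for all $F$. By the next lemma, $\mathcal B'\otimes\mathcal B^{-1}$ lies in $\pi^*\operatorname{Pic}(S)$, which is a finite group. $\square$

**2.2. Lemma** (Zariski). *A vertical divisor $V$ with $V\cdot F=0$ for all fiber components $F$ is an integral combination of fibers.*

**Proof.** We may assume that $V$ is supported in one fiber $\mathcal C_{\mathfrak p}$. Let $t\in\mathbb Q$ be maximal with $W=V-t\,\mathcal C_{\mathfrak p}\ge0$. Then $W$ omits some component, and $W\cdot F=0$ for all $F$. The fiber is connected. So if $W\neq0$, some omitted component $F$ meets $W$, which gives $W\cdot F>0$. Hence $V=t\,\mathcal C_{\mathfrak p}$. The section $x$ meets a component of multiplicity one, so $t\in\mathbb Z$. $\square$

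## 3. A norm that needs no scaling

**3.1. Definition.** For $T$ and $\mathcal F$ as in (A), put
$$N(\mathcal F)=\lambda\big(\mathcal F\otimes\mathcal O_{\mathcal C}(-\overline x)\big)^{-1}.$$
If $\mathcal F$ is a line bundle, the sequence $0\to\mathcal F(-\overline x)\to\mathcal F\to x_*x^*\mathcal F\to0$ gives an isomorphism
$$N(\mathcal F)\cong x^*\mathcal F\otimes\lambda(\mathcal F)^{-1},\tag{2}$$
compatible with base change.

Now let $L$ be a line bundle of degree $g$ on $C_\sigma$, and choose a metric on it with Chern form $g\omega$. Its value at $x$ and its Quillen norm define, through (2), a norm on the line $N(L)$. Rescaling the metric by $t$ multiplies the norms on both $x^*L$ and $\lambda(L)$ by $t$, by (1). So the norm on $N(L)$ is independent of the choice, and it is preserved by isomorphisms of line bundles. We call it the *canonical norm*.

**3.2. Lemma.** *There is a constant $c$ such that, for every line bundle $\mathcal L$ on $\mathcal C$ that is fiberwise of degree $g$,*
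$$h_{x,\omega}(\mathcal L)=\widehat{\deg}\,N(\mathcal L)+c,$$
*where $N(\mathcal L)$ carries the canonical norms.*

**Proof.** Give $\mathcal L$ a distinguished metric. Its Chern form is $g\omega$, so the definition of the arithmetic intersection product [GS] gives
$$h_{x,\omega}(\mathcal L)=\widehat{\deg}\,x^*\mathcal L+c,\qquad c=\frac g2\sum_\sigma\int_{C_\sigma}g_x\,\omega .$$
Since $\widehat{\deg}\,\lambda(\mathcal L)=0$, formula (2) shows that $\widehat{\deg}\,x^*\mathcal L=\widehat{\deg}\,N(\mathcal L)$. $\square$

**3.3. Lemma.** *Let $T$ be a smooth projective complex variety and $\mathcal M$ a line bundle on $T\times C_\sigma$, fiberwise of degree $g$. Then the canonical norms on the lines $N(\mathcal M_t)$ form a smooth metric on $N(\mathcal M)$.*

**Proof.** Take any smooth metric $\|\cdot\|$ on $\mathcal M$, and let $\rho_t$ be its Chern form on $\{t\}\times C_\sigma$. The form $g\omega-\rho_t$ has integral zero, so there is a unique function $\varphi_t$ with
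$$dd^c\varphi_t=g\omega-\rho_t,\qquad\int_{C_\sigma}\varphi_t\,\omega=0.$$
It is obtained by applying the Green operator of $C_\sigma$, which is linear, continuous in the $C^\infty$-topology, and independent of $t$. Hence $\varphi$ is smooth on $T\times C_\sigma$. The smooth metric $e^{-\varphi/2}\|\cdot\|$ has Chern form $g\omega$ on every fiber. Now apply (B) and (2). $\square$

## 4. A hermitian line bundle on the Hilbert scheme

**4.1.** Fix $\mathcal B\in\mathfrak B$. Let $\mathcal Z\subset\mathcal H\times_S\mathcal C$ be the universal subscheme and $\mathcal I$ its ideal sheaf. Both $\mathcal H\times_S\mathcal C$ and $\mathcal Z$ are flat over $\mathcal H$. Therefore $\mathcal I$ is flat over $\mathcal H$, and its formation commutes with base change. We obtain a line bundle
$$\mathcal N=N(\mathcal I\otimes\mathcal B)$$
on $\mathcal H$.

Over the generic fiber $C^{(g)}$, the sheaf $\mathcal I\otimes\mathcal B$ is invertible and fiberwise of degree $g$. It defines the morphism
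$$u:C^{(g)}\longrightarrow J,\qquad D\longmapsto\mathcal B_K(-D).$$
By Lemma 3.3, the canonical norms make $\mathcal N$ a hermitian line bundle.

**4.2. Proposition.** *Let $D$ be an effective divisor of degree $g$ on $C$, and let $y_D:S\to\mathcal H$ be the section extending $D\in C^{(g)}(K)$. Then there is an isometry*
$$y_D^*\,\mathcal N\cong N\big(\mathcal B(-\overline D)\big).$$

**Proof.** As $\mathcal C$ is regular, $\overline D$ is a Cartier divisor. It contains no component of a fiber, so it is finite and flat over $S$, of degree $g$. It thus defines a section of $\mathcal H$ extending $D$, and this must be $y_D$.

The pullback of $\mathcal I$ along $y_D$ is the ideal sheaf $\mathcal O_{\mathcal C}(-\overline D)$. Base change for $\lambda$ now gives the isomorphism. At each $\sigma$, both sides carry the canonical norm of $N(\mathcal B(-\overline D)_\sigma)$. $\square$

**4.3. Remark.** The minus sign in $\mathcal B(-\overline D)$ is what makes this work. At singular points of the fibers, $\mathcal Z$ need not be a Cartier divisor, so a line bundle $\mathcal O(\mathcal Z)$ is not available. Its ideal sheaf is nevertheless flat over $\mathcal H$, and flatness is all that (A) requires.

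## 5. Conclusion of the proof

**5.1. Proof of Theorem 1.3.** By Proposition 2.1 it suffices to treat the bundles $\mathcal L=\mathcal B(-\overline D)$ for one fixed $\mathcal B$. For these, with error terms independent of $D$,
$$
\begin{aligned}
h_{x,\omega}(\mathcal L)
&=\widehat{\deg}\,y_D^*\mathcal N+c &&\text{by 3.2 and 4.2,}\\
&=h_{\mathcal N_K}(D)+O(1) &&\text{by Lemma 6.1,}\\
&=h_\Theta(u(D))+O(1) &&\text{by Lemma 6.2 and (D).}
\end{aligned}
$$
Since $u(D)=\mathcal L_K$, this is the assertion. $\square$

## 6. Two classical lemmata

Both statements below are well known; for the second see [Fa, p. 396] or [MB, Proposition 2.4.2]. We include the proofs for completeness.

**6.1. Lemma.** *Let $\mathcal X$ be a projective $S$-scheme whose generic fiber $X$ is a smooth variety. Let $\mathcal N$ be a line bundle on $\mathcal X$ with continuous metrics on the $X_\sigma(\mathbb C)$. For $y\in X(K)$, let $\overline y$ be the section extending $y$. Then $y\mapsto\widehat{\deg}\,\overline y^*\mathcal N$ is a Weil height for $\mathcal N_K$.*

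**Proof.** The spaces $X_\sigma(\mathbb C)$ are compact, so changing the metrics changes the function by $O(1)$. The function is additive in $\mathcal N$, and every line bundle on $\mathcal X$ has the form $\mathcal N_1\otimes\mathcal N_2^{-1}$ with $\mathcal N_1,\mathcal N_2$ globally generated. So we may assume that $\mathcal N$ is generated by sections $s_0,\dots,s_n$, and that $\|s\|^{-1}=\max_i|s_i/s|$.

Identify the fiber of $\mathcal N$ at $y$ with $K$, and put $a_i=s_i(y)$. Then $\overline y^*\mathcal N$ is the fractional ideal $\mathfrak a=\sum_i a_i\mathcal O_K$, and
$$\widehat{\deg}\,\overline y^*\mathcal N=-\log\operatorname{Norm}(\mathfrak a)+\sum_\sigma\log\max_i|\sigma a_i| .$$
This is the height of the point $(a_0:\dots:a_n)\in\mathbb P^n(K)$. $\square$

**6.2. Lemma.** *Let $T$ be a $K$-variety and $\mathcal M$ a line bundle on $T\times C$, fiberwise of degree $g$. If $u:T\to J$ is the morphism defined by $\mathcal M$, then $N(\mathcal M)\cong u^*\mathcal O(\Theta)$.*

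**Proof.** Since $C(K)\neq\emptyset$, there is a Poincaré bundle $\mathcal P$ on $J\times C$. The bundles $\mathcal M$ and $(u\times\mathrm{id})^*\mathcal P$ differ by a line bundle coming from $T$. After twisting by $-x$ the Euler characteristic is zero, so (A) gives $N(\mathcal M)\cong u^*N(\mathcal P)$.

By (A) again, $N(\mathcal P)$ has a section $\theta$ that vanishes exactly where $H^0(L(-x))\ne0$, that is, on $\Theta$. It remains to see that it vanishes to order one. For $g=0$ there is nothing to prove. For $g\geq 1$ the divisor $\Theta$ is geometrically irreducible, being an image of $C^{g-1}$. So it is enough to find one geometric point of $\Theta$ at which $d\theta\ne0$.

Work over $\overline K$, and take $M=\mathcal O(P_1+\dots+P_{g-1})$ with the $P_i$ general. Then $h^0(M)=h^1(M)=1$. Let $s$ span $H^0(M)$. Near the point $M(x)$ of $J$ we can split off an invertible block from the complex $E^0\to E^1$ of $\mathcal P(-x)$. What remains is $\mathcal O\xrightarrow{\ \theta\ }\mathcal O$, up to a unit.

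Hence, for a tangent vector $\xi\in H^1(\mathcal O_C)$, we have $d\theta(\xi)=0$ if and only if $s$ lifts to the corresponding first-order deformation of $M$. The obstruction to lifting is $\xi\cup s\in H^1(M)$. The map $\xi\mapsto\xi\cup s$ is induced by $s:\mathcal O_C\to M$, whose cokernel has finite support. It is therefore onto $H^1(M)\neq0$, and so $d\theta\ne0$. $\square$
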